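\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\bn{\mathbf{n}}
\def\bm{\mathbf{m}}
\def\be{\mathbf{e}}
\def\1{\mathbf{1}}
\def\ot{\otimes}
\def\id{\mathrm{id}}
\def\gr{\mathrm{gr}\,}

\begin{document}

\title[Circle bundles over generalized Weyl algebras]{Chern classes and non-degenerate circle bundles over generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

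\begin{abstract}
The generalized Weyl algebras $\cB(p;q,r)$ that are bases of non-degenerate circle bundles are determined, for all values of the parameters and over any field of characteristic zero. Such a bundle exists if and only if some root of $p$ has a finite orbit under $z\mapsto qz+r$ and this orbit does not contain all the roots. The group $K_0(\cB(p;q,r))$ is computed, with repeated roots and roots of unity allowed. The resulting Chern class is shown to classify line bundles as left modules, and the non-degeneracy of an arbitrary circle bundle is reduced to the non-vanishing of one Chern class. An appendix gives a long exact sequence for the algebraic $K$-theory of generalized Weyl algebras over regular rings.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the existence of non-trivial circle bundles over the non-commutative surfaces described by {\em generalized Weyl algebras} \cite{Bav}. Let $\KK$ be a field of characteristic zero, let $q,r\in\KK$ with $q\neq0$, and let $p\in\KK[z]$ be non-zero. The algebra $\cB(p;q,r)$ has generators $x,y,z$ and relations
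\begin{equation}\label{algebra}
xy=p(qz+r),\quad yx=p(z),\quad xz=(qz+r)x,\quad yz=q^{-1}(z-r)y.
\end{equation}
A {\em circle bundle} over it is a strongly $\ZZ$-graded algebra $\cA$ with $\cA_0=\cB(p;q,r)$. The bundle is {\em non-degenerate} if the left $\cA_0$-modules $\cA_n$ are pairwise non-isomorphic. For $r=0$ and $p$ with a root $0$ of multiplicity $k$, Brzezi\'nski constructed circle bundles $\cA(p;q_\pm)^{(k)}$. Assuming that $q$ is not a root of unity, he proved that they are non-degenerate exactly when $p$ has a second root \cite[Theorem~3.7]{Brz}. His proof pairs the $\cA_n$ with traces; for quantum weighted projective lines see also \cite{AKL}.

We remove all restrictions on $p,q,r$ and treat all circle bundles. By a root of $p$ we mean an irreducible factor, which for algebraically closed $\KK$ is the usual notion. The main result, Theorem~\ref{thm.main}, states that
\begin{quote}
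{\em $\cB(p;q,r)$ is the base of a non-degenerate circle bundle if and only if some root of $p$ has a finite orbit under $z\mapsto qz+r$ and this orbit does not contain all the roots of $p$.}
\end{quote}
It also gives an index formula for an arbitrary circle bundle $\cA$. There is an integer $e$, depending only on the base, such that $c(\cA_{en})=n\,c(\cA_e)$ for all $n$, and $\cA$ is non-degenerate if and only if $c(\cA_e)\neq0$. Here $c$ is a Chern class which, together with the rank, is a complete invariant of classes in $K_0$ (Theorem~\ref{thm.K0}). We determine which Chern classes are realized by line bundles, and show that $c$ determines a line bundle as a left module (Theorem~\ref{thm.line}).

In particular, the conclusion of \cite[Theorem~3.7]{Brz} holds for every $q$, even up to stable isomorphism, although at roots of unity no trace can detect it (Remark~\ref{rem.trace}). If $q$ is not a root of unity and $r=0$, the hypothesis $p(0)=0$ made in \cite{Brz} is necessary. Moreover, over an algebraically closed field the bundles of \cite{Brz} are then the only non-degenerate ones, up to passing to Veronese subalgebras (Corollary~\ref{cor.unique}).

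The closest earlier results are the following. Hodges \cite{Hod} computed $K_0$ for $q=1$, $r\neq0$ and $p$ without repeated roots. Guti\'errez and Valqui \cite{GutVal} computed the bivariant $K$-theory of the complex algebras $\cB(p;q,r)$, viewed as locally convex algebras, leaving aside the commutative case and roots of unity $q\neq1$. Line bundles were shown to come from automorphisms by Stafford \cite{Sta} for the Weyl algebra, and by Tikaradze \cite{Tik} for $q=1$, $r\neq 0$ and generic $p$. Morita equivalences that move roots along their orbits, and graded projective modules of the kind used in Section~\ref{sec.chern}, have been studied in \cite{Hod}, \cite{RicSol}, \cite{Shi}, \cite{Sie}, \cite{Won}.

The computation of $K_0$ rests on the appendix, where a theorem of Waldhausen is used to describe all the algebraic $K$-groups of a generalized Weyl algebra over a regular ring.

\section{Preliminaries}
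\subsection{Conventions and notation.}
Algebras are unital $\KK$-algebras, and $\KK$ acts centrally on bimodules. Modules are left modules unless stated otherwise. We write $f\doteq g$ if $f$ is a non-zero scalar multiple of $g$. The bimodule $L$ with its right action twisted by an isomorphism $\psi$ is denoted by $L^\psi$.

\subsection{Circle and line bundles.}
A {\em line bundle} over an algebra $\cB$ is an invertible $\cB$-bimodule $L$. Its tensor powers over $\cB$ are denoted by $L^n$, $n\in\ZZ$. If $\cA$ is a circle bundle over $\cB$, then $\cA_1$ is a line bundle, $\cA_n\cong(\cA_1)^n$, and $\cA_1$ determines $\cA$. Every line bundle arises in this way; see \cite{BegBrz}.

We use the following facts from Morita theory. A line bundle $L$ is the same as a finitely generated projective generator together with an identification of its endomorphism ring, acting on the right, with $\cB$. The same holds with the sides exchanged. Line bundles that are isomorphic as left modules differ by a twist, and the sub-bimodules of $L$ are the $IL$, with $I$ an ideal of $\cB$. If $\cB$ is a Noetherian domain, then $L$ is uniform, hence of rank one, on either side.

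\subsection{The algebras $\cB(p;q,r)$.}
Put $R=\KK[z]$ and $\sigma(z)=qz+r$. Maximal ideals of $R$ are called {\em points}, and {\em orbits} are $\sigma$-orbits of points. The points containing $p$ are the {\em roots} of $p$. They form a finite set $\Omega$, and $p\doteq\prod_{\alpha\in\Omega}p_\alpha$, where $p_\alpha$ generates a power of $\alpha$. The standard basis of $\ZZ^\Omega$ is denoted by $(\be_\alpha)$, and $\1=\sum_\alpha\be_\alpha$. An affine change of $z$ achieves $r=0$ if $q\neq1$, and $r\in\{0,1\}$ if $q=1$.

Let $Q=\bigoplus_{j\in\ZZ}x^j\KK(z)$ be the skew Laurent ring with $xf=\sigma(f)x$. It is a graded principal ideal domain, whose units are the non-zero homogeneous elements. Let $F$ be its quotient division ring. Setting $y=px^{-1}$ identifies the Noetherian domain $\cB(p;q,r)$ with the graded subalgebra
\begin{equation}\label{Bp}
\cB=\cB(p)=\bigoplus_{j\geq0}x^jR\ \oplus\ \bigoplus_{j>0}x^{-j}\sigma(p)\cdots\sigma^j(p)R
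\end{equation}
of $Q$, and $Q$ is the localization of $\cB$ at $R\setminus\{0\}$; see \cite{Bav}. Graded $\cB$-modules are always graded with respect to \eqref{Bp}. For a right $R$-submodule $M\subseteq Q$ and a point $\xi$ we write $M_\xi=MR_\xi$. Thus $M=\bigcap_\xi M_\xi$.

\section{Projective modules and Chern classes}\label{sec.chern}
We say that $w=(\alpha,j)\in\Omega\times\ZZ$ {\em lies over} the point $\sigma^{-j}(\alpha)$, and we put $p_w=\sigma^{-j}(p_\alpha)$. For a finite set $U$, let $p_U=\prod_{w\in U}p_w$. The elements lying over a given point form a {\em fibre}, which is totally ordered by $j$. We write $S+i$ for the translate of a subset $S$ in the second coordinate, and set
$$
S(\bn)=\{(\alpha,j)\mid j<n_\alpha\}\quad(\bn\in\ZZ^\Omega),\qquad S_i=S(i\1)\quad(i\in\ZZ).
$$

\begin{definition}
A {\em cut} is a set $S\subseteq\Omega\times\ZZ$ that meets every fibre in an initial segment and satisfies $S_{-i}\subseteq S\subseteq S_i$ for some $i$. For a cut $S$, let
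$$
P_S=\bigoplus_{j\in\ZZ}x^jp_{S\setminus S_j}R\subseteq Q.
$$
If $S(\bn)$ is a cut, we write $P(\bn)=P_{S(\bn)}$.
\end{definition}

Unions, intersections and translates of cuts are cuts. We have $P_{S_0}=\cB$ and $P_Sx=P_{S+1}$. Over each point $\xi$ a cut $S$ agrees with some $S_i$, and then
\begin{equation}\label{local}
(P_S)_\xi=(\cB x^i)_\xi .
\end{equation}
Hence $P_S$ is a graded $\cB$-module. The set $S(\be_\alpha)$ is a cut, and localization shows that $P(\be_\alpha)=\cB x+\cB p_\alpha$.

\begin{lemma}\label{lem.cuts}
\begin{enumerate}
\item The $\cB$-module maps $P_S\to P_T$ are the right multiplications by elements of $\bigoplus_ix^ip_{T\setminus(S+i)}R$.
\item Up to graded isomorphism, the $P_S$ are precisely the graded finitely generated projective modules of rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $Q\ot_\cB P_S=Q$, every map is a right multiplication by an element of $Q$, and the elements that occur form a graded subspace. As $P_Sx^i=P_{S+i}$, it suffices to decide when $P_Sf\subseteq P_T$ for $f\in\KK(z)$. The condition is that, at each point $\xi$, the order of $f$ be at least that of $p_{T\setminus S_j}/p_{S\setminus S_j}$ for all $j$. Over $\xi$ one of $S,T$ contains the other, so the largest of these orders is the order of $p_{T\setminus S}$.

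(2) Let $g_i=p_{S\setminus S_i}p_{S_i\setminus S}$. By (1), right multiplication by $g_i^2$ on $P_S$ factors through the free module $\cB x^i$. No point contains all the $g_i$. Hence the identity of $P_S$ factors through a free module of finite rank.

Conversely, a graded finitely generated projective module $P$ of rank one is a graded submodule of $Q\ot_\cB P\cong Q$. The dual basis lemma gives $1=\sum_if_ig_i$, where $g_i\in P$ and $f_i\in Q$ are non-zero homogeneous elements of opposite degrees with $Pf_i\subseteq\cB$. Then $Pf_ig_i\subseteq\cB g_i\subseteq P$. The degree-zero part of $P$ is a fractional ideal of $R$, so $f_ig_i\in R$. For each point $\xi$ choose $i$ with $f_ig_i\notin\xi$, and write $g_i=x^{j(\xi)}h_\xi$ with $h_\xi\in\KK(z)$. Then $P_\xi=(\cB x^{j(\xi)}h_\xi)_\xi$. Only finitely many pairs $(j(\xi),h_\xi)$ occur. So there is a cut $S$ that agrees with $S_{j(\xi)}$ over each $\xi$, and an $h\in\KK(z)$ with the same order as $h_\xi$ at each $\xi$. By \eqref{local}, $P=P_Sh$.
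\end{proof}

\begin{theorem}\label{thm.K0}
For all $p,q,r$ there is an isomorphism
$$
(\mathrm{rank},c):K_0(\cB)\longrightarrow\ZZ\oplus(\ZZ^\Omega/\ZZ\1)
$$
such that $c(P(\bn))$ is the class of $\bn$ whenever $S(\bn)$ is a cut.
\end{theorem}
\begin{proof}
We have $K_0(R)=\ZZ$ and $K_{-1}(R)=0$, while $K_0(R/pR)$ is free on the classes of the $R/p_\alpha R$. By Proposition~\ref{prop.K}, $K_0(\cB)$ is generated by $[\cB]$ and the elements
$$
\epsilon_\alpha=-[\cB/(\cB x+\cB p_\alpha)]=[P(\be_\alpha)]-[\cB],
$$
subject to the single relation $\sum_\alpha\epsilon_\alpha=0$. Define $c(\cB)=0$ and $c(\epsilon_\alpha)=\be_\alpha$.

It remains to compute $[P(\bn)]$. Two cuts $S,T$ are nested over each point, so $P_S\cap P_T=P_{S\cup T}$ and $P_S+P_T=P_{S\cap T}$. Therefore
\begin{equation}\label{modular}
[P_S]+[P_T]=[P_{S\cup T}]+[P_{S\cap T}].
\end{equation}
Suppose that $S$ and $S'$ are cuts that do not contain $w=(\alpha,j)$ and remain cuts when $w$ is added. Taking $T=(S\cap S')\cup\{w\}$ in \eqref{modular} shows that $[P_{S\cup\{w\}}]-[P_S]$ is unchanged when $S$ is replaced by $S\cap S'$, and hence by $S'$. It is also invariant under translation, so it equals $\epsilon_\alpha$. For large $i$, the cut $S(\bn)$ is reached from $S_{-i}$, through cuts, by adding elements in order of increasing $j$. Thus $[P(\bn)]=[\cB]+\sum_\alpha(n_\alpha+i)\epsilon_\alpha$.
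\end{proof}

We call $c$ the {\em Chern class}, and use the same symbol for a vector and for its class modulo $\1$.

\begin{definition}
A vector $\bn\in\ZZ^\Omega$ is {\em admissible} if $n_\beta-n_\alpha<d$ whenever $\alpha,\beta\in\Omega$, $d>0$ and $\beta=\sigma^d(\alpha)$. We put $p_\bn=\prod_\alpha\sigma^{-n_\alpha}(p_\alpha)$.
\end{definition}

Admissibility means that $(\alpha,j)\mapsto j-n_\alpha$ is strictly increasing on each fibre. It implies that $S(\bn)$ is a cut.

\begin{lemma}\label{lem.end}
Let $S$ be a cut, and let $E=\bigoplus_iE_i\subseteq Q$ be the endomorphism ring of $P_S$. The following are equivalent:
\begin{enumerate}
\item[(a)] $P_S$ is a generator and $E_i=(E_1)^i$ for all $i>0$;
\item[(b)] $S=S(\bn)$ with $\bn$ admissible.
\end{enumerate}
In this case $E=\cB(p_\bn)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.cuts}, $E_i=x^ip_{S\setminus(S+i)}R$, which is $x^iR$ for large $i$. So the equalities $E_i=(E_1)^i$ force $S\subseteq S+1$, that is, $S=S(\bn)$ for some $\bn$. For a cut of this form the same formula and \eqref{Bp} give $E=\cB(p_\bn)$, and these equalities hold.

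By Lemma~\ref{lem.cuts} again, the degree-zero part of the trace ideal of $P_S$ is generated by the polynomials $p_{(S+i)\setminus S_0}\,p_{S_0\setminus(S+i)}$, $i\in\ZZ$. Thus $P(\bn)$ is a generator if and only if, on every fibre, $S_0$ is given by an inequality $j-n_\alpha<i$. This holds if $\bn$ is admissible. Conversely, suppose that it holds and that $\beta=\sigma^d(\alpha)$ with $d>0$. Then $(\alpha,-d)\in S_0$ and $(\beta,0)\notin S_0$ lie in one fibre, so $-d-n_\alpha<-n_\beta$.
\end{proof}

Our circle bundles will be labelled by the lattice
$$
\Lambda=\{\bm\in\ZZ^\Omega\mid \bm\mbox{ is constant on orbits and }\sigma^{m_\alpha}(\alpha)=\alpha\mbox{ for all }\alpha\}.
$$
It has a basis consisting of the vectors $|O|\sum_{\alpha\in O\cap\Omega}\be_\alpha$, where $O$ runs over the finite orbits that meet $\Omega$. Adding an element of $\Lambda$ to $\bn$ preserves admissibility and changes $p_\bn$ only by a scalar. In particular, $P(\bm)$ is a line bundle for $\bm\in\Lambda$, by Lemma~\ref{lem.end}.

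\begin{lemma}\label{lem.product}
Let $\bn$ be admissible and let $\phi:\cB\to\cB(p_\bn)$ be a degree-preserving isomorphism, extended to $Q$. Suppose that $\phi|_R$ preserves each orbit that meets $\Omega$. Then, for $\bm\in\Lambda$,
$$
P(\bn)^\phi\ot_\cB P(\bm)\cong P(\bn)\,\phi(P(\bm))=P(\bn+\bm).
$$
\end{lemma}
\begin{proof}
The isomorphism holds because $P(\bn)^\phi$ is flat and of rank one on the right. Let $\xi$ be a point, and let $i$ be the value of $\bm$ on its orbit, with $i=0$ if the orbit misses $\Omega$. The point $\phi^{-1}(\xi)$ gives the same $i$. Since $\phi(x)\doteq x$, applying $\phi$ to \eqref{local} at $\phi^{-1}(\xi)$ yields $\phi(P(\bm))_\xi=(\cB(p_\bn)x^i)_\xi$. So the product localizes at $\xi$ to $(P(\bn)x^i)_\xi=P(\bn+i\1)_\xi=P(\bn+\bm)_\xi$.
\end{proof}

\section{Line bundles}\label{sec.line}
A line bundle $L$ is called {\em homogeneous} if it has a grading such that $\cB_iL_j\cB_k\subseteq L_{i+j+\varepsilon k}$ for a fixed sign $\varepsilon$. The following result reduces the study of line bundles to Section~\ref{sec.chern}.

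\begin{proposition}\label{prop.hom}
For every line bundle $L$ over $\cB$ there is an automorphism $\psi$ of $\cB$ such that $L^\psi$ is homogeneous. If $q\neq1$ and $p$ is not constant, then $L$ itself is homogeneous.
\end{proposition}

The proof needs four lemmas. Except in Lemma~\ref{lem.finite}, we realize $L$ as a right ideal of $\cB$. The left action is then given by an isomorphism
$$
\iota:\cB\to D=\{f\in F\mid fL\subseteq L\},
$$
and we put $h=\iota(z)$. Note that $L\subseteq D$. Replacing $(L,h)$ by its image under an automorphism of $\cB$ amounts to twisting $L$.

A real function on $\cB\setminus\{0\}$ that is additive on products extends to $F\setminus\{0\}$. A bijection of $L$ of the form $s\mapsto fsf'$, with $f,f'\in F$, changes such a function by a constant. If the function is non-negative on $\cB$, this constant is zero.

\begin{lemma}\label{lem.theta}
Let $q\neq1$ and $r=0$. Then $zL=Lz$, so that $z\theta(s)=sz$ defines a linear bijection $\theta$ of $L$. If $p$ is not constant, then $\theta$ is locally finite. If $p$ is constant, this holds after a twist of $L$.
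\end{lemma}
\begin{proof}
Only finitely many characters $\cB\to\KK$ vanish on both $x$ and $y$. The others form a set $X$. By \eqref{algebra} they vanish on $z$, and they are the $\KK$-points, other than the origin, of the reduced curve with coordinate ring $\cB/\cB z=\KK[x,y]/(xy-p(0))$. Every cofinite subset of $X$ is dense in this curve.

The one-dimensional module $\KK_\chi$ given by $\chi\in X$ is a module over a localization $C$ of $\cB$, equal to $R[x^{\pm1};\sigma]$ or $R[y^{\pm1};\sigma^{-1}]$. By Theorem~\ref{thm.K0} for the polynomial $1$, $K_0(C)=\ZZ$. So $L\ot_\cB C$ is stably free of rank one, and $L\ot_\cB\KK_\chi$ is one-dimensional. As $L\ot_\cB-$ is injective on isomorphism classes, $z$ annihilates $L\ot_\cB\KK_\chi$ for all but finitely many $\chi\in X$. For these $\chi$ we have $zL\subseteq L\ker\chi$. Since $L$ is projective, intersecting gives $zL\subseteq Lz$. The opposite inclusion follows by symmetry.

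In the right ideal realization, $\theta(s)=h^{-1}sz$. If $\ell=\deg p>0$, filter $\cB$ by giving $x,y,z$ the degrees $\ell,\ell,2$. The associated graded algebra is a domain, so the degree is additive and is preserved by $\theta$. The terms of the filtration are finite-dimensional, so $\theta$ is locally finite.

If $p$ is constant, then $\theta$ preserves the degree in $z$, and also the difference between the highest and the lowest degree in $x$. It therefore shifts both of the latter by the same integer $d$. After twisting by $x\mapsto x$, $z\mapsto x^{-d}z$, it preserves all three degrees and is locally finite.
\end{proof}

\begin{lemma}\label{lem.finite}
Let $r=0$ and let $q$ have finite order $N\geq1$. If there is $\lambda\in\KK^\times$ such that $sz^N=\lambda z^Ns$ for all $s\in L$, then $L$ is homogeneous.
\end{lemma}
\begin{proof}
Here $Q$ is the localization of $\cB$ at the central set $\KK[z^N]\setminus\{0\}$. By the hypothesis, the right action identifies $Q$ with the endomorphism ring of $Q\ot_\cB L\cong Q$. So we may assume that $L\subseteq Q$, with the right action given by an automorphism $\phi$ of $Q$. Both $\phi(z)$ and $\phi(z)+1$ are units, so $\phi(z)\in\KK(z)$. The unit $\phi(x)$ is homogeneous, and has degree $\pm1$ because $\phi$ is onto. It thus suffices to show that $L$ is a graded subspace of $Q$.

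We claim that a non-zero $g\in\KK[z^N]$ lies in only finitely many invertible ideals $I$ of $\cB$. Let $C=\cB[x^{-N}]$ and $C'=\cB[y^{-N}]$. These are central localizations with $C\cap C'=\cB$. As $I$ is projective, $I=IC\cap IC'$. By symmetry it is enough to prove the claim for $C=R[x^{\pm1};\sigma]$, where a unique factorization argument applies (cf.\ \cite{ChaJor}).

Write $g\doteq w_1\cdots w_k$, where each $w_iR$ is a maximal $\sigma$-stable ideal. Each $w_i$ is normal in $C$. The ring $C/w_iC$ is prime, since each of its non-zero ideals contains an element with leading coefficient $1$. Let $J\ni w_1\cdots w_k$ be an invertible ideal of $C$. The product of the ideals $J$ and $J^{-1}w_1\cdots w_k$ lies in $w_1C$, hence so does one of them. Therefore $w_1^{-1}J$ or $J$ is an invertible ideal containing $w_2\cdots w_k$. By induction, $J$ is generated by a subproduct of $w_1\cdots w_k$. This proves the claim.

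Now choose a non-zero $g\in\KK[z^N]$ with $g\cB\subseteq L\subseteq g^{-1}\cB$. For $t\in\KK^\times$, let $L(t)$ be the image of $L$ under the automorphism $x\mapsto tx$, $z\mapsto z$ of $Q$. This automorphism preserves $\cB$ and $\phi(\cB)$, so $L(t)$ is a line bundle, and $g^4L\subseteq g^2L(t)\subseteq L$. Hence $g^2L(t)=IL$ for an invertible ideal $I\ni g^4$. By the claim there are only finitely many $L(t)$. So $L(t)=L$ for some $t$ of infinite order, and $L$ is graded.
\end{proof}

\begin{lemma}\label{lem.constant}
If $q=r=1$ and $p$ is constant, then $L\cong\cB^\psi$ for some automorphism $\psi$.
\end{lemma}
\begin{proof}
We use the degree in $z$. The elements of $L$ of least degree form, together with $0$, a right $\KK[x^{\pm1}]$-module $V$. Taking leading coefficients shows that $V=s\KK[x^{\pm1}]$ for some $s$. The unit $\iota(x)$ acts bijectively on $V$, so $s^{-1}\iota(x)s\doteq x^m$. Here $m\neq0$, as $\iota(x)$ is not a scalar.

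The relation $[x,z]=x$ now implies that $s^{-1}hs-z/m$ commutes with $x^m$. If $f\in F$ has degree $d\neq0$, then $[x^m,f]$ has degree exactly $d-1$. Hence $s^{-1}hs-z/m$ is zero or has degree zero, and $hs-sz/m\in V$. It follows that $s\cB$ is a sub-bimodule of $L$. Since $\cB=R[x^{\pm1};\sigma]$ is simple, $L=s\cB$, and $s^{-1}\iota(-)s$ is an automorphism of $\cB$.
\end{proof}

The next proof adapts Dixmier's reduction of leading forms \cite{Dix}; compare \cite{Sta} and \cite{BavJor}. We use two results on derivations in characteristic zero. If a domain is integral over a subalgebra, then a derivation of the domain that restricts to a locally nilpotent derivation of the subalgebra is locally nilpotent \cite{Vas}. The kernel of a non-zero locally nilpotent derivation of $\KK[u,v]$ is $\KK[g]$, where $g$ is the image of $u$ under an automorphism \cite{Ren}.

\begin{lemma}\label{lem.classical}
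Let $q=r=1$ and $\ell=\deg p>0$. After a twist of $L$, there is $\kappa\in\KK^\times$ such that the operator $\Theta(s)=zs-\kappa sz$ on $L$ is locally finite.
\end{lemma}
\begin{proof}
{\em Step 1: filtrations.} Take $p$ monic. For real $a\geq1$, let $\deg_a$ be the degree in which $x,y,z$ have weights $\ell a,\ell,a+1$. The associated graded algebra is the normal domain
$$
G=\KK[u^\ell,v^\ell,uv]\subseteq\KK[u,v],
$$
where $u,v$ have weights $a,1$. Commutators lower the degree by $a+1$ and induce the Poisson bracket with $\{u,v\}=1/\ell$. Degrees and leading forms $\bar f$ extend multiplicatively to $F$. If $f\in D$, then $\bar f$ multiplies the non-zero ideal $\gr L$ into itself, so $\bar f\in G$.

The function $a\mapsto\deg_ah$ is continuous and piecewise affine. Its left and right slopes at $a$ are the least and the greatest exponent of $u$ in the corresponding $\bar h$. Indeed, this is clear for elements of $\cB$, and $h$ is a quotient of two of them. In particular the function is non-decreasing.

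If $a$ is an integer and $\ell\mid a+1$, then $\mathrm{ad}(y^{(a+1)/\ell})$ is locally nilpotent and does not raise $\deg_a$. The exponentials of its multiples are automorphisms of $\cB$ that preserve $\deg_a$ and induce all the substitutions
\begin{equation}\label{shear}
u\mapsto u+\lambda v^a,\qquad v\mapsto v\qquad(\lambda\in\KK).
\end{equation}
All of this remains true with the roles of $(x,u)$ and $(y,v)$ exchanged.

{\em Step 2: the leading form of $h$.} Let $\delta=\{\bar h,-\}$. Since $[h,\iota(y)]=\iota(y)$, we have $\deg_ah\geq a+1$, and in the case of equality $\delta$ has the eigenvalue $1$.

Suppose that $\deg_ah>a+1$. As $\mathrm{ad}\,h$ is locally finite on $D\supseteq L$, every element of $\gr L$ is killed by a power of $\delta$. Fix $0\neq f_0\in\gr L$. For $f\in G$, all the series $e^{t\delta}(f_0)\,e^{t\delta}(f)^k$, $k\geq0$, lie in $\KK[u,v,t]$. By unique factorization, so does $e^{t\delta}(f)$. Thus $\delta$ is locally nilpotent on $G$, and hence on $\KK[u,v]$. Its kernel contains $\bar h$ and equals $\KK[g]$, where $g$ has no constant term and has a non-zero linear part. Then $g$ divides $\bar h$, so $g$ is homogeneous and $\bar h\doteq g^m$. If $a=1$, then $g$ is linear. If $a>1$, then $g\doteq v$ or $g\doteq u+\lambda v^a$.

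{\em Step 3: reduction.} Twist $L$ so that $d=\deg_1h$ is as small as possible, and suppose that $d>2$. For $a=1$, the form $\bar h$ is a power of a linear form. If that linear form is not a monomial, then $\bar h\in G$ forces $\ell\mid2$, and \eqref{shear} turns it into one. By symmetry we may thus assume that $\bar h\doteq v^d$.

Let $a$ be the largest number in $[1,d-1]$ with $\deg_ah=d$. Then $a>1$, and the leading form for this $a$ contains $v^d$. If $a<d-1$, it also involves $u$, so Step 2 gives $\bar h\doteq(u+\lambda v^a)^m$. If $a=d-1$, it is a combination of $v^d$ and $uv$, in which $uv$ occurs because $\delta$ has the eigenvalue $1$. In this case $\bar h\doteq v(u+\lambda v^a)$.

In both cases $\lambda\neq0$, so $a$ is an integer and $\bar h\in G$ gives $\ell\mid a+1$. By \eqref{shear} we can make $\bar h\doteq u^m$ or $\bar h\doteq uv$, keeping $\deg_ah=d$. The left slope at $a$ is now positive, so $\deg_1h<d$. This contradiction shows that $d=2$.

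{\em Step 4: conclusion.} Take $a=1$. If $\ell>2$, then the quadratic form $\bar h\in G$ equals $\kappa uv$. If $\ell\leq2$, let $\pm\mu$ be the eigenvalues of $\delta$ on linear forms. As $1\in\ZZ\mu$, they are rational and non-zero. The substitutions \eqref{shear} and their mirror images generate $SL_2(\KK)$, so after a twist $\delta$ is diagonal and again $\bar h=\kappa uv$.

In the right ideal realization,
$$
\Theta(s)=(h-\kappa z)s+\kappa[z,s],\qquad\deg_1[z,s]\leq\deg_1s .
$$
If $h-\kappa z$ has degree $1$, then its leading form multiplies $\gr L$ into itself, so it is a linear form in $G$. In that case $\ell=1$ and $\cB$ is the Weyl algebra, and adding suitable scalars to $x$ and $y$ removes this linear form. We may therefore assume that $\deg_1(h-\kappa z)\leq0$. Then $\Theta$ does not raise $\deg_1$, so it is locally finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.hom}]
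If $\sigma=\id$, then $\cB$ is commutative. A twist makes the two actions on $L$ equal, and Lemma~\ref{lem.finite} applies with $N=1$.

Let $q\neq1$ and $r=0$. By Lemma~\ref{lem.theta} we may assume that $\theta$ is locally finite. It satisfies
$$
\theta(bsb')=q^{i+j}\,b\,\theta(s)\,b',\qquad b\in\cB_i,\ b'\in\cB_j.
$$
If $q$ has order $N$, then $\theta^N$ is the right multiplication by an element of $\cB$. This element is algebraic over $\KK$, hence a scalar, and Lemma~\ref{lem.finite} applies.

If $q$ has infinite order, extend scalars to $\overline\KK$. The unipotent part of $\theta$ is a module endomorphism with a non-zero fixed vector. Since $L$ is torsion-free of rank one, it is the identity. Each coset of $q^\ZZ$ contributes a direct summand of $L$, so the eigenvalues of $\theta$ form a single coset $\lambda q^\ZZ$. A Galois automorphism sends $\lambda$ to some $q^j\lambda$, and $j=0$ because Galois orbits are finite. Thus $\lambda\in\KK$, and the eigenspaces make $L$ homogeneous.

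Finally, let $q=r=1$. By Lemmas~\ref{lem.constant} and~\ref{lem.classical}, we may assume that $\Theta$ is locally finite. Here
$$
\Theta(bsb')=b\,\big(\Theta(s)-(i+\kappa j)s\big)\,b',\qquad b\in\cB_i,\ b'\in\cB_j.
$$
The preceding argument, written additively, shows that $\Theta$ is diagonalizable over $\KK$ and that its eigenvalues form one coset of $\ZZ$. Applied to the right action, it shows that they form one coset of $\kappa\ZZ$. So $\kappa=\pm1$, and the eigenspaces make $L$ homogeneous.
\end{proof}

Let $\cN$ be the set of admissible $\bn\in\ZZ^\Omega$ such that $p_\bn\doteq\tau(p)$ for some automorphism $\tau$ of $R$ with $\tau\sigma\tau^{-1}=\sigma^{\pm1}$.

\begin{theorem}\label{thm.line}
\begin{enumerate}
\item A left $\cB$-module underlies a line bundle if and only if it is isomorphic to $P(\bn)$ for some $\bn\in\cN$.
\item Two line bundles are isomorphic as left modules if and only if they have the same Chern class.
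\item The set $\cN$ is a finite union of cosets of $\Lambda+\ZZ\1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Twisting does not change the left module. By Proposition~\ref{prop.hom} and Lemmas~\ref{lem.cuts} and~\ref{lem.end}, the modules in question are therefore the $P(\bn)$, with $\bn$ admissible, for which there is an isomorphism $\phi:\cB\to\cB(p_\bn)$ that preserves or reverses degrees.

Such a $\phi$ restricts to an automorphism $\tau$ of $R$, and sends $x,y$ to scalar multiples of $x,\,p_\bn x^{-1}$ in one of the two orders. By \eqref{algebra}, a given $\tau$ extends in the first way exactly when $\tau\sigma=\sigma\tau$ and $\tau(p)\doteq p_\bn$. It extends in the second way exactly when $\tau\sigma=\sigma^{-1}\tau$ and $\sigma^{-1}\tau(p)\doteq p_\bn$.

(2) This follows from (1), Theorem~\ref{thm.K0} and $P(\bn+\1)=P(\bn)x$.

(3) The set $\cN$ is stable under $\Lambda+\ZZ\1$. On a finite orbit $O$, admissibility gives $|n_\alpha-n_\beta|<|O|$, which leaves finitely many possibilities modulo $\Lambda$. It remains to show that, modulo constants, the elements of $\cN$ have finitely many restrictions to the set of roots with infinite orbit.

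A pair $(\bn,\tau)$ determines a sign, and a map $w:\Omega\to\Omega$ with $\sigma^{-n_\alpha}(\alpha)=\tau(w(\alpha))$. Suppose that $(\bn',\tau')$ determines the same sign and map. Then $\rho=\tau'\tau^{-1}$ commutes with $\sigma$, and $\rho\sigma^{n'_\alpha-n_\alpha}$ fixes every point of the orbit of $\alpha$. If this orbit is infinite, then $\rho\sigma^{n'_\alpha-n_\alpha}$ has finite order, because an affine map of infinite order has at most one periodic point in $\overline\KK$. But $\sigma$ then has infinite order, so at most one of the commuting maps $\rho\sigma^i$ has finite order. Hence $n'_\alpha-n_\alpha$ is the same for all such $\alpha$.
\end{proof}

\section{Non-degenerate circle bundles}
We first recall the algebras of \cite{Brz}. Let $r=0$, $q=q_+q_-$ and $p=z^k\tilde p$, where $k\geq1$ and $\tilde p(0)\neq0$. The algebra $\cA(p;q_\pm)$ is generated by commuting elements $z_\pm$ of degrees $\pm1$ and by elements $x_\pm$ of degrees $\pm k$, with relations
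\begin{gather*}
x_+x_-=\tilde p(z_+z_-),\qquad x_-x_+=\tilde p(qz_+z_-),\\
x_+z_\pm=q_\pm^{-1}z_\pm x_+,\qquad x_-z_\pm=q_\pm z_\pm x_-.
\end{gather*}
Its $k$-th Veronese subalgebra $\cA(p;q_\pm)^{(k)}$ is a circle bundle over $\cB$, with $x=x_-z_+^k$, $y=z_-^kx_+$ and $z=z_+z_-$ \cite[Theorem~3.7(1)]{Brz}. We write $\be_0\in\Lambda$ for the basis vector corresponding to the root $zR$.

\begin{theorem}\label{thm.main}
Let $\cB=\cB(p;q,r)$, with $p\neq0$, $q\neq0$ and $r$ arbitrary.
\begin{enumerate}
\item For every $\bm\in\Lambda$, the subalgebra $\cA(\bm)=\bigoplus_{n\in\ZZ}P(n\bm)t^n$ of $Q[t^{\pm1}]$ is a circle bundle over $\cB$, and $c(\cA(\bm)_n)=n\bm$.
\item There is an integer $e\geq1$, depending only on $\cB$, with the following property. For every circle bundle $\cA$ over $\cB$ there is $\bm\in\Lambda$ such that $\cA_{en}\cong P(n\bm)$ as left modules for all $n\in\ZZ$. In particular $c(\cA_{en})=n\,c(\cA_e)$. Furthermore, the following are equivalent:
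\begin{enumerate}
\item $\cA$ is non-degenerate;
\item $c(\cA_e)\neq0$;
\item the classes $[\cA_n]\in K_0(\cB)$ are pairwise distinct.
\end{enumerate}
\item A non-degenerate circle bundle over $\cB$ exists if and only if some root of $p$ has a finite orbit that does not contain all the roots of $p$. Otherwise only finitely many left modules, up to isomorphism, underlie line bundles.
\item Let $r=0$ and $p=z^k\tilde p$ be as above. For every $q$, the degree $n$ component of $\cA(p;q_\pm)^{(k)}$ has Chern class $-n\be_0$. This bundle satisfies {\rm (a)--(c)} if and only if $\tilde p$ is not constant.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Lemma~\ref{lem.product} with $\phi=\id$ gives $P(i\bm)P(j\bm)=P((i+j)\bm)$. The Chern classes are given by Theorem~\ref{thm.K0}.

(2) Put $L=\cA_1$ and $e'=2(\deg p)!$. We first show that, for every positive multiple $a$ of $e'$,
\begin{equation}\label{translation}
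c(L^a\ot_\cB P(\bm))=c(L^a)+\bm\qquad\mbox{for all }\bm\in\Lambda.
\end{equation}
If $\Lambda\subseteq\ZZ\1$, this is clear, since then $P(\bm)\cong\cB$. Otherwise $p$ has at least two roots, and either $q\neq1$ or $\sigma=\id$.

Let $q\neq1$. By Proposition~\ref{prop.hom} and the proof of Theorem~\ref{thm.line}, $L\cong P(\bn)^\phi$, where $\phi$ preserves or reverses degrees and $\tau=\phi|_R$ permutes the orbits that meet $\Omega$. Then $L^a$ is the graded submodule $P(\bn)\phi(P(\bn))\cdots\phi^{a-1}(P(\bn))$ of $Q$, with the right action given by $\phi^a$. By Lemmas~\ref{lem.cuts} and~\ref{lem.end}, this submodule is $P(\bn')f$, with $\bn'$ admissible and $f\in\KK(z)$. So $L^a\cong P(\bn')^{\phi'}$, where $\phi'=f\phi^a(-)f^{-1}$. Since $e'\mid a$, the map $\phi'$ preserves degrees, and $\phi'|_R=\tau^a$ preserves each orbit that meets $\Omega$. Lemma~\ref{lem.product} now gives \eqref{translation}.

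Let $\sigma=\id$. Then $\cB$ is commutative and $\Lambda=\ZZ^\Omega$. By Lemma~\ref{lem.product} and Theorem~\ref{thm.line}, $c$ identifies the group of invertible $\cB$-modules with $\ZZ^\Omega/\ZZ\1$. The bimodule $L$ is an invertible module twisted by an automorphism $\psi$, and $L^a$ is one twisted by $\psi^a$. So it suffices to show that $\psi^{e'}$ acts trivially on this group. The group embeds in its counterpart over $\overline\KK$, so we may take $\KK$ algebraically closed. By Makar-Limanov's theorem \cite{Mak}, the automorphism group of $\cB$ is generated by
\begin{itemize}
\item the automorphisms with $x\mapsto x$, $z\mapsto z+xf(x)$, where $f\in\KK[x]$;
\item the automorphisms that preserve $R$ and rescale $x$ and $y$;
\item the exchange of $x$ and $y$.
\end{itemize}
Those of the first kind fix the ideals $P(\be_\alpha)=(x,p_\alpha)$, and those of the second kind permute them. The last one inverts their classes, because $(x,p_\alpha)(y,p_\alpha)=(p_\alpha)$. Thus $\psi$ acts as plus or minus a permutation of $\Omega$, and \eqref{translation} follows.

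Let $M$ be the number of cosets in Theorem~\ref{thm.line}(3). Two of the classes $c(L^{ie'})$, $1\leq i\leq M+1$, agree modulo $\Lambda$. So there are a positive multiple $a$ of $e'$, an integer $b=je'$ with $1\leq j\leq M$, and $\bm'\in\Lambda$, such that $c(L^{a+b})=c(L^a)+\bm'$. By \eqref{translation} and Theorem~\ref{thm.line}(2), $L^{a+b}\cong L^a\ot_\cB P(\bm')$ as left modules. Applying $L^{-a}\ot_\cB-$ gives $L^b\cong P(\bm')$. The same two results now give
$$
L^b\ot_\cB P(n\bm')\cong P((n+1)\bm')\qquad\mbox{for all }n\in\ZZ.
$$
Hence $L^{bn}\cong P(n\bm')$ for all $n\in\ZZ$. The first assertion follows with $e=e'M!$ and $\bm=(e/b)\bm'$.

Clearly (c) implies (a), and (a) implies (b) by Theorem~\ref{thm.line}(2). Assume (b), and suppose that $[\cA_i]=[\cA_j]$. Then the automorphism of $K_0(\cB)$ induced by $L^{i-j}\ot_\cB-$ fixes $[\cB]$. So does its $e$-th power, and therefore $(i-j)c(\cA_e)=c(\cA_{e(i-j)})=0$. As $\ZZ^\Omega/\ZZ\1$ is torsion-free, $i=j$.

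(3) By (1) and (2), a non-degenerate bundle exists if and only if $\Lambda\not\subseteq\ZZ\1$. In view of the basis of $\Lambda$, this means that some finite orbit meets $\Omega$ without containing it. If $\Lambda\subseteq\ZZ\1$, the finiteness follows from Theorem~\ref{thm.line}.

(4) Adjoin to $Q$ an invertible variable $z_+$ that commutes with $z$ and satisfies $xz_+=q_+z_+x$. The assignments
$$
z_-\mapsto zz_+^{-1},\qquad x_-\mapsto xz_+^{-k},\qquad x_+\mapsto z_+^k\tilde p\,x^{-1}
$$
respect the relations of $\cA(p;q_\pm)$. Its component of degree $nk$ is spanned by the monomials $x_-^jz_+^az_-^b$ with $j\geq0$ and $x_+^{-j}z_+^az_-^b$ with $j<0$, where $a-b=(n+j)k$. Up to scalars, their images are
$$
x^jz^bz_+^{nk}\quad\mbox{and}\quad x^j\sigma(\tilde p)\cdots\sigma^{-j}(\tilde p)z^bz_+^{nk},\qquad b\geq k\max(0,-n-j).
$$
These form a basis of $P(-n\be_0)z_+^{nk}$. Hence, as bimodules,
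\begin{equation}\label{Brz.components}
\cA(p;q_\pm)^{(k)}_n\cong P(-n\be_0)z_+^{nk}.
\end{equation}
Finally, $\be_0\notin\ZZ\1$ if and only if $\tilde p$ is not constant.
\end{proof}

The criterion in part (3) takes three forms. If $q$ is not a root of unity, it says that $p$ vanishes at $r/(1-q)$ and has another root. If $q=1$ and $r\neq0$, it is never satisfied. In the remaining cases $\sigma$ has finite order, and it says that the roots of $p$ meet at least two orbits.

\begin{corollary}\label{cor.unique}
Let $\KK$ be algebraically closed, let $r=0$, and suppose that $q$ is not a root of unity. If $\cA$ is a non-degenerate circle bundle over $\cB$, then $p(0)=0$. Moreover, for some factorization $q=q_+q_-$, the algebras $\cA$ and $\cA(p;q_\pm)^{(k)}$ have Veronese subalgebras that are isomorphic over $\cB$, up to reversing the grading.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm.main}, $p(0)=0$, $p$ is not a monomial, and $\cA_e\cong P(-n\be_0)^\psi$ for some $n\neq0$ and some automorphism $\psi$. By Proposition~\ref{prop.hom}, $\cB^\psi$ is homogeneous, so it can be identified with some $P_S\subseteq Q$ as a graded module. The element $1$ then corresponds to a unit of $Q$, which is homogeneous. Hence $\psi$ preserves or reverses degrees.

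Since $\sigma$ is not conjugate to $\sigma^{-1}$, the map $\psi$ preserves degrees. Thus $\psi(x)\doteq x$ and $\psi(z)=\lambda z$ with $p(\lambda z)\doteq p(z)$, and so $\lambda^a=1$ for some $a\geq1$. By Lemma~\ref{lem.product}, $\cA_{ea}\cong P(-an\be_0)^{\psi^a}$, where $\psi^a$ fixes $z$ and multiplies $x$ by a scalar $\mu$. Choose $q_+$ with $q_+^{-ank}=\mu$. By \eqref{Brz.components}, $\cA_{ea}\cong\cA(p;q_\pm)^{(k)}_{an}$ as bimodules.
\end{proof}

\begin{example}
For $0<q<1$ and $\rho\geq0$, the complex algebra $\cB(\rho+z-z^2;q^2,0)$ is a Podle\'s sphere \cite{Pod}. Among these, only the standard sphere $\rho=0$ is the base of a non-degenerate circle bundle. On the other hand, $\cB((z-1)(z-2);-1,0)$ carries the non-degenerate bundle $\cA((2,0))$, although $p(0)\neq0$.
\end{example}

\begin{example}
One cannot always take $e=1$. Let $p=(z-1)(z+q)$ and $r=0$, with $q$ not a root of unity. The vector $\bn=(1,-1)$ is admissible, and $p_\bn\doteq p(-z)$. So there is a circle bundle with $c(\cA_1)=(1,-1)\neq0$. Nevertheless, every circle bundle over this algebra is degenerate.
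\end{example}

\begin{remark}\label{rem.trace}
Choose $f\in p_\alpha R$ with $1-f\in(p/p_\alpha)R$. The identity
$$
1=(f/p_\alpha)\cdot p_\alpha+(1-f)x^{-1}\cdot x
$$
provides a dual basis of $P(\be_\alpha)$, and the associated idempotent has trace $1+f-\sigma(f)$. Let $r=0$ and $p(0)=0$. For $q$ not a root of unity, the trace attached in \cite[Lemma~3.4]{Brz} to a root $\zeta\in\KK$ takes the value $f(\zeta)-f(0)$ on this element. Its pairing with $K_0(\cB)$ is therefore the difference $c_0-c_\zeta$ of two coordinates of $c$, and Theorem~\ref{thm.main}(4) recovers the index $-n$ of \cite{Brz}.

If $q$ is a root of unity and $\alpha=zR$, then $f$ can be chosen $\sigma$-invariant. In that case every trace on $\cB$ takes the same value on all the components of $\cA(p;q_\pm)^{(k)}$.
\end{remark}

\appendix
\section{Algebraic $K$-theory of generalized Weyl algebras}
In this appendix $R$ is any Noetherian ring of finite global dimension, $\sigma$ is an automorphism of $R$, and $p\in R$ is a central element that is not a zero-divisor. The ring $\cB$ is generated over $R$ by $x,y$, with relations
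\begin{equation}\label{gW}
yx=p,\quad xy=\sigma(p),\quad xf=\sigma(f)x,\quad fy=y\sigma(f)\qquad(f\in R).
\end{equation}
It need not have finite global dimension. Let $\pi:R\to R/pR$ be the projection.

We use Waldhausen's theorem \cite[Theorems~1 and~4]{Wal}, in the form valid in all degrees \cite[Section~10]{BarLuc}. Let $C\to\Gamma$ and $C\to\Gamma'$ be ring embeddings, each with a $C$-bimodule complement that is free on either side. If $C$ is Noetherian of finite global dimension, then the pushout $\Gamma*_C\Gamma'$ fits into an exact Mayer--Vietoris sequence
$$
\cdots\to K_n(C)\to K_n(\Gamma)\oplus K_n(\Gamma')\to K_n(\Gamma*_C\Gamma')\to K_{n-1}(C)\to\cdots .
$$

\begin{proposition}\label{prop.K}
There is a long exact sequence, with $n\in\ZZ$,
$$
\cdots\to K_n(R)\xrightarrow{(\sigma_*-1,\,\pi_*)}K_n(R)\oplus K_n(R/pR)\to K_n(\cB)\to K_{n-1}(R)\to\cdots,
$$
in which the map to $K_n(\cB)$ is induced by $\cB\ot_R-$ and $(\cB/\cB x)\ot_{R/pR}-$.
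\end{proposition}
\begin{proof}
Let
$$
C=R\times R,\qquad\Gamma=\begin{pmatrix}R&pR\\R&R\end{pmatrix},\qquad\Gamma'=M_2(R).
$$
Send $(f,g)\in C$ to $\mathrm{diag}(f,g)\in\Gamma$ and to $\mathrm{diag}(f,\sigma(g))\in\Gamma'$. In both rings the off-diagonal matrices form a complement that is free of rank one on either side.

A ring receiving a map from $\Gamma'$ has the form $M_2(D)$, where $D$ receives a map from $R$. A compatible map from $\Gamma$ is determined by the images of $e_{21}$ and $pe_{12}$. These have the form $xe_{21}$ and $ye_{12}$, and the conditions on $x,y\in D$ are exactly \eqref{gW}. Therefore
$$
\Gamma*_C\Gamma'\cong M_2(\cB).
$$

Next we compute $K_n(\Gamma)$. The idempotent ideal $I=\Gamma e_{22}\Gamma$ is isomorphic to $(\Gamma e_{22})^2$ as a left module, and $\Gamma/I=R/pR$. Consider the following functors on perfect complexes:
$$
M\mapsto\big(e_{22}M,\ \Gamma/I\ot^{\mathbf L}_\Gamma M\big),\qquad (U,V)\mapsto(\Gamma e_{22}\ot_RU)\oplus V .
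$$
They induce mutually inverse maps between $K_n(\Gamma)$ and $K_n(R)\oplus K_n(R/pR)$. One composite is the identity because $e_{22}\Gamma e_{22}=R$, $e_{22}\in I$ and $\Gamma/I\ot_\Gamma^{\mathbf L}\Gamma/I=\Gamma/I$. The other is the identity by the additivity theorem, applied to the sequence
$$
0\to\Gamma e_{22}\ot_Re_{22}M\to M\to M/IM\to0,
$$
which is exact for projective $M$.

The first map of the Mayer--Vietoris sequence thus becomes
$$
K_n(R)^2\to K_n(R)\oplus K_n(R/pR)\oplus K_n(R),\qquad(s,t)\mapsto(s+t,\ \pi_*s,\ -s-\sigma_*t).
$$
Cancelling the first summand, that is, restricting to $t=-s$, gives the stated sequence. Finally, $\Gamma/I$ is resolved by the right multiplication $\Gamma e_{22}\to\Gamma e_{11}$ by $e_{21}$. This induces the right multiplication by $x$ on $\cB$, which is injective with cokernel $\cB/\cB x$. Hence the map from $K_n(R/pR)$ is as described.
\end{proof}

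For the algebras in the main text, $K_n(R)=K_n(\KK)$ and $\sigma_*=1$. If $p$ vanishes at an element of $\KK$, then $\pi_*$ is split injective, and so
$$
K_n(\cB(p;q,r))\cong K_n(\KK[z]/(p))\qquad\mbox{for all }n,\ q,\ r.
$$
The $K$-groups of the commutative cone $xy=z^2$ were computed by other methods in \cite{CHWW}.

\end{document}
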